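\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Remark}
\newtheorem{problem}{Problem}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\OO{{\mathcal O}}
\def\sgn{\operatorname{sgn}}

\begin{document}

\title{Hartogs extension and BMO estimates in sharp form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sharpen two applications of Hardy-Sobolev type inequalities due to B.-Y. Chen. In his Hartogs theorem for noncompact singularity sets, we replace integrability of the function by polarity of its cluster set at infinity, and we dispense with the uniform collar around the singularity set. Polarity is the exact threshold. We then show that the largest BMO norm of $\log|\psi|$, for $\psi$ negative and subharmonic on $\R^n$, is $\sqrt{n/(2\pi)}+O(1)$, where $O(1)$ cannot be replaced by $o(1)$. The fundamental solution is extremal to leading order, but it is not extremal in any dimension. In particular $\|\log|x|\|_{\rm BMO}\sim(2\pi n)^{-1/2}$, which solves a problem of Chen.
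\end{abstract}

\maketitle

\section{Introduction}

The inequalities of Hardy and Sobolev give quantitative information on holomorphic and subharmonic functions. Chen \cite{Chen} used them to obtain an extension theorem of Hartogs type and a BMO estimate. Our aim is to find the true limits of these two results.

We start with the extension problem. Let $\Omega$ be a domain in $\C^n$, $n>1$, and let $E\subset\Omega$ be a closed subset of $\C^n$ such that $\Omega\setminus E$ is connected. Write $E_r=\{z:d(z,E)\le r\}$. From an $L^2$ estimate for the $\bar\partial$-equation, Chen \cite[Theorem 1.1 and Corollary 1.2]{Chen} deduced that $f\in\OO(\Omega\setminus E)$ extends to $\Omega$ if, for some $r>0$,
\begin{enumerate}
\item[(a)] $E_r\subset\Omega$;
\item[(b)] $\C^n\setminus E_r$ contains a biholomorphic image of $\C\times{\mathbb D}^{n-1}$;
\item[(c)] $f\in L^2\cap L^{2n/(n+1)}(E_r\setminus E_{r/2})$ or $|z|f\in L^2(E_r\setminus E_{r/2})$.
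\end{enumerate}
We remove (a) and weaken both (b) and (c). An {\it entire curve} is the image of a nonconstant holomorphic map $\C\to\C^n$. The {\it cluster set at infinity} of $f$ along a set $A$ consists of the limits of sequences $f(z_j)$ with $z_j\in A$ and $|z_j|\to\infty$.

\begin{theorem}\label{th:Hartogs}
Let $\Omega$ and $E$ be as above. Let $D$ be an open set with $E\subset D\subset\overline D\subset\Omega$ such that the union of the entire curves lying in $\C^n\setminus D$ is not pluripolar. Let $f\in\OO(\Omega\setminus E)$ be bounded on $\partial D$.
\begin{enumerate}
\item If the cluster set at infinity of $f$ along $\partial D$ is polar, then $f$ extends holomorphically to $\Omega$.
\item For every nonpolar compact set $K\subset\C$ there are such $\Omega,E,D,f$ for which the cluster set lies in $K$ and $f$ does not extend.
\end{enumerate}
\end{theorem}

For instance, it is enough that $f\to0$ at infinity along $\partial D$, however slowly. No regularity of $\partial D$ is required.

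\begin{corollary}\label{cor:Lp}
Suppose that $E_r\subset\Omega$ and that $\C^n\setminus E_r$ contains one entire curve. If $f$ is holomorphic $($resp.\ pluriharmonic$)$ on $\Omega\setminus E$ and $f\in L^p(E_r\setminus E_{r/2})$ for some $1\le p<\infty$, then $f$ has a holomorphic $($resp.\ pluriharmonic$)$ extension to $\Omega$.
\end{corollary}

The function $1/z_1$ shows that $p=\infty$ must be excluded. After \cite{Chen}, Chen \cite{Chen22} and Chen-Xiong \cite{CX} proved that $L^2$ holomorphic functions have $L^2$ extensions if (a) holds and $E$ stays at bounded distance from a real affine subspace of codimension at least $3$. Corollary \ref{cor:Lp} gives a holomorphic extension as soon as (a) holds and $E$ lies in a half-space. Boggess-Dwilewicz-Porten \cite{BDP} characterized the unbounded domains for which {\it all\/} CR distributions on the boundary extend. Theorem \ref{th:Hartogs} applies also when that property fails, e.g.\ when $E$ contains a complex hypersurface. As in Harvey-Lawson \cite{HL}, the proof continues the graph of $f$ rather than $f$ itself.

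We turn to subharmonic functions. As in \cite{Chen}, let
$$
\|f\|_{\rm BMO}=\sup_B\frac1{|B|}\int_B|f-f_B|,
$$
where $B$ runs over all balls in $\R^n$ and $f_B$ is the mean of $f$ over $B$. For $n>2$ set
$$
\Lambda_n=\sup\left\{\|\log|\psi|\|_{\rm BMO}:\ \psi<0\text{ subharmonic on }\R^n,\ \psi\not\equiv-\infty\right\}.
$$
The bound of \cite[Theorem 1.5]{Chen} is $\Lambda_n\le2\sqrt{n-2}$, and we know of no later improvement.

\begin{theorem}\label{th:BMO}
There are absolute constants $C,c>0$ with the following properties.
\begin{enumerate}
\item For all $n>2$, $\Lambda_n<(\sqrt n+1)/2$. The same bound holds for the quadratic mean oscillation of $\log|\psi|$ over any ball.
\item For all $n>2$, $\Lambda_n\le\sqrt{n/(2\pi)}+C$.
\item For all large $n$, $\Lambda_n\ge\sqrt{n/(2\pi)}+c$.
\end{enumerate}
\end{theorem}

For the quadratic mean oscillation, (1) is also sharp up to an additive constant.

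Chen showed that $2/(en)\le\|\log|x|\|_{\rm BMO}\le2/\sqrt{n-2}$ and asked for the true behavior \cite[Problem 1]{Chen}. The answer is as follows.

\begin{corollary}\label{cor:log}
$\displaystyle \frac1{\sqrt{2\pi(n+2)}}\le\|\log|x|\|_{\rm BMO}\le\frac1{\sqrt{2\pi n}}+O(1/n)$.
\end{corollary}

Thus $\psi=-|x|^{2-n}$ is extremal to leading order, and it is natural to guess that it is exactly extremal. This is never the case.

\begin{theorem}\label{th:never}
For every $n>2$ one has $\Lambda_n>(n-2)\|\log|x|\|_{\rm BMO}$.
\end{theorem}

We do not determine the exact value of $\Lambda_n$.

Section 2 contains the proofs of Theorem \ref{th:Hartogs} and Corollary \ref{cor:Lp}. Section 3 gives the inequalities on spheres from which Theorem \ref{th:BMO} and Corollary \ref{cor:log} are derived in Section 4. Theorem \ref{th:never} occupies Section 5. The appendix records the best constant in Chen's $L^2$ estimate.

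\section{A Cousin problem in $\C^n\times{\mathbb P}^1$ and applications}

Let $K\subset\C$ be a compact polar set with $0\in K$, and let $V={\mathbb P}^1\setminus K$. This is a plane domain in the coordinate $1/w$. By Evans' theorem \cite[Theorem 5.5.6]{Ransford}, there is a probability measure $\nu$ on $K$ such that
$$
h(w)=-\int\log|w-\zeta|\,d\nu(\zeta)
$$
tends to $+\infty$ at $K$. With $h(\infty)=-\infty$, the function $h$ is subharmonic on $V$ and harmonic off $\infty$. The sets $V_c=\{h<c\}$ are relatively compact in $V$. They are connected, since each component contains $\infty$ by the minimum principle.

In this section the constant $-\infty$ counts as plurisubharmonic (psh). For $K=\{0\}$ the next lemma is due to Hartogs. In general we replace power series by interpolation series, a classical device (cf.\ \cite{Walsh}, \cite{SC}).

\begin{lemma}\label{lm:radius}
Let $U\subset\C^n$ be a domain and let $G$ be holomorphic near $U\times\{\infty\}$. Let $c_G(z)$ be the supremum of those $c$ for which $G$ continues holomorphically to $U'\times V_c$ for some neighborhood $U'$ of $z$. Then $-c_G$ is psh on $U$. In particular, if $c_G=\infty$ on a nonpluripolar set, then $G$ continues to $U\times V$.
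\end{lemma}

\begin{proof}
Choose $a_j\in K$ with $m^{-1}\sum_{j\le m}\delta_{a_j}\to\nu$ weakly, and put $P_m(w)=\prod_{j\le m}(w-a_j)$. Then $m^{-1}\log|P_m|\to-h$ locally uniformly on $\C\setminus K$. For $m\ge1$ define $g_m\in\OO(U)$ by
$$
g_m(z)=\frac1{2\pi i}\int_{|w|=R}G(z,w)P_{m-1}(w)\,dw,\qquad R\gg1.
$$
If $G$ continues to $U'\times V_c$ and $c'<c$, we may move the contour into $\{c'<h<c\}$. Hence the functions $m^{-1}\log|g_m|$ are locally uniformly bounded above, and the psh function $\varphi=(\limsup m^{-1}\log|g_m|)^*$ satisfies $\varphi\le-c_G$.

Conversely, let $\varphi<-c$ on an open set $U'$. By Hartogs' lemma and the maximum principle for $1/P_m$, the series
$$
G(z,\infty)+\sum_{m\ge1}g_m(z)/P_m(w)
$$
converges locally uniformly on $U'\times V_c$. Since $\frac1{2\pi i}\int_{|w|=R}P_{l-1}/P_m\,dw=\delta_{lm}$, its sum has the same Laurent coefficients at $w=\infty$ as $G$. So $c_G\ge c$ on $U'$. It follows that $\varphi=-c_G$.
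\end{proof}

We also need a variant of a lemma of Frenkel \cite{Frenkel}. It is here that $n>1$ is used.

\begin{lemma}\label{lm:Cousin}
Let $\kappa:V\to\R$ be continuous and subharmonic, let $c_0\in\R$, and set
$$
X=(\C^n\times V_{c_0})\cup\{(z,w)\in\C^n\times V:\ \max_j|z_j|>e^{\kappa(w)}\}.
$$
Then $H^1(X,\OO)=0$.
\end{lemma}

\begin{proof}
The sets $U_0=\C^n\times V_{c_0}$ and $U_j=\{|z_j|>e^{\kappa(w)}\}$, $1\le j\le n$, form a Stein covering of $X$. By Leray's theorem it suffices to split an alternating cocycle $\xi=(\xi_{il})$ of this covering. For $j=1,2$, let $T_j$ be the operator which keeps the nonnegative powers in the Laurent expansion in $z_j$. Then $T_j\xi_{ji}$ is holomorphic on all of $U_i$, and
$$
T_j\xi_{il}=T_j\xi_{jl}-T_j\xi_{ji}.
$$
So $T_j$ sends cocycles to coboundaries, and $\xi$ is cohomologous to $\xi'=(1-T_1)(1-T_2)\xi$. If $j\notin\{i,l\}$, then $T_j$ is the identity on $\OO(U_i\cap U_l)$. Thus $\xi'_{il}=0$ unless $\{i,l\}=\{1,2\}$. The cocycle relation now gives $\xi'_{12}=0$ on $U_0\cap U_1\cap U_2$, hence on the connected set $U_1\cap U_2$.
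\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Hartogs}/(1)]
We may assume that $E\ne\emptyset$ and that $f$ is nonconstant. Each component of $\C^n\setminus E$ has a boundary point in $E$, so it meets $\Omega\setminus E$. Therefore $\C^n\setminus E$ is connected. Let $K$ be the cluster set together with $0$.

{\it Step 1: splitting $1/(w-f)$.} Choose $c_0$ so that $V_{c_0}$ misses the bounded set $f(\partial D)$. For each $c$, the set $\{z\in\partial D:f(z)\in\overline{V_c}\}$ is bounded, by the definition of $K$. So if $\lambda$ is convex and increases fast enough, the continuous subharmonic function $\kappa=\lambda(e^h)$ satisfies
$$
|z|\le e^{\kappa(f(z))}\quad\text{whenever }z\in\partial D,\ f(z)\in V.
$$
The corresponding set $X$ contains no point $(z,f(z))$ with $z\in\partial D$. Hence the open set
$$
N=\{(z,w)\in X:\ z\in\Omega\setminus E,\ w\ne f(z)\}
$$
contains $X\cap(\partial D\times V)$. The open sets
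$$
X_+=N\cup\big(X\cap(D\times V)\big),\qquad X_-=N\cup\big(X\setminus(\overline D\times V)\big)
$$
therefore cover $X$, and their intersection is $N$. By Lemma \ref{lm:Cousin} there are $G_\pm\in\OO(X_\pm)$ with
\begin{equation}\label{eq:split}
\frac1{w-f(z)}=G_+-G_-\quad\text{on }N.
\end{equation}
Note that $X_+\supset\Omega\times\{\infty\}$ and $X_-\supset(\C^n\setminus E)\times\{\infty\}$.

{\it Step 2: continuing $G_-$.} Over $\C^n\setminus D$ the sets $X_-$ and $X$ coincide. Thus, on $\C^n\setminus D$, we have $c_{G_-}\ge c_0$ and $c_{G_-}(z)\to\infty$ as $|z|\to\infty$. Let $\gamma:\C\to\C^n\setminus D$ be holomorphic and nonconstant. By Lemma \ref{lm:radius}, $-c_{G_-}\circ\gamma$ is subharmonic and bounded above, so it is constant. The constant is $-\infty$ because $\gamma$ is unbounded. Hence $c_{G_-}=\infty$ on a nonpluripolar set, and the germ of $G_-$ along $w=\infty$ continues to $(\C^n\setminus E)\times V$.

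{\it Step 3: continuing $G_+$.} Take a continuous function $c_1$ on $\Omega$ such that $W_0=\{(z,w)\in\Omega\times V:h(w)<c_1(z)\}$ lies in $X_+$. Its fibers are connected. By (\ref{eq:split}) and Step 2, $G_+|_{W_0}$ continues to a meromorphic function $M$ on the domain
$$
W=W_0\cup\big((\Omega\setminus E)\times V\big),
$$
and $M-1/(w-f)$ is holomorphic on $(\Omega\setminus E)\times V$. By a theorem of Kajiwara-Sakai \cite{KS}, a meromorphic function on an arbitrary domain in $\C^{n+1}$ is a quotient of two holomorphic functions on that domain. Lemma \ref{lm:radius} continues both numerator and denominator from $W$ to $\Omega\times V$. So $M$ is meromorphic on $\Omega\times V$.

Let $Z$ be the set of poles of $M$. It is a hypersurface in $\Omega\times V$ which misses $W_0$, so its fibers $Z_z$ are discrete in $V$ and locally uniformly bounded in $\C$. Over $\Omega\setminus E$ it is the graph $\{w=f(z),\ w\notin K\}$.

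{\it Step 4: $Z$ is a graph.} For $j=1,2$, let $s_j(z)$ be the maximum of $-h(w_1)-\dots-h(w_j)$ over all choices of $j$ points of $Z_z$. Here points are counted with their multiplicities as roots of a reduced local equation of $Z$, and $s_j(z)=-\infty$ if there are fewer than $j$ points. We claim that $s_j$ is psh on $\Omega$.

Fix $z_0\in\Omega$ and $T>0$. Over a neighborhood of $z_0$ we have $-h\le A$ on $Z$ for some $A\ge0$. Choose $c>A+T$ such that $Z_{z_0}$ misses $\{h=c\}$. Over a small ball about $z_0$, the set $Z\cap\{h<c\}$ is the zero set of a reduced monic polynomial in $w$ with holomorphic coefficients. Only the roots of this polynomial matter in $\max\{s_j,-T\}$. This function is therefore continuous, and off the discriminant locus it is locally a finite maximum of pluriharmonic functions. Hence it is psh near $z_0$. As $z_0$ was arbitrary, the claim follows by letting $T\to\infty$.

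Now $s_2=-\infty$ on $\Omega\setminus E$, hence on $\Omega$. So $Z$ is the graph of a holomorphic function $F$ on the open set $\{s_1>-\infty\}$. Since $f$ is nonconstant, it takes values outside $K$, and $s_1\not\equiv-\infty$. Thus $F$ is defined off a closed pluripolar set, near each point of which it is bounded. So $F$ extends holomorphically to $\Omega$. It agrees with $f$ on an open subset of $\Omega\setminus E$, hence on all of it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Hartogs}/(2)]
Take $a\in\C\setminus K$, $K'=\{1/(w-a):w\in K\}$ and $0<\varepsilon<d(0,K')$. Let
$$
\Omega=\C^n,\quad E=\{z_1=0\},\quad D=\Big\{d(z_1,K')>\frac\varepsilon{1+|z|}\Big\},\quad f=a+\frac1{z_1}.
$$
The complement of $D$ contains $K'\times\C^{n-1}$, which is a nonpluripolar union of complex lines. On $\partial D$ the function $f$ is bounded, and its cluster set at infinity lies in $K$.
\end{proof}

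\begin{remark}
The same example with $K$ a point shows that one entire curve does not suffice in Theorem \ref{th:Hartogs}.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:Lp}]
Let $D=\{d(\cdot,E)<3r/4\}$. The translates of the curve by vectors of length less than $r/4$ avoid $D$ and fill an open set. Balls of radius $r/4$ centered on $\partial D$ lie in $E_r\setminus E_{r/2}$. By interior estimates for harmonic functions, $f$ and $\nabla f$ tend to $0$ at infinity along $\partial D$. The holomorphic case follows from Theorem \ref{th:Hartogs}.

If $f$ is real and pluriharmonic, the theorem extends each $\partial f/\partial z_j$. So $df$ extends to a form $\alpha$ on $\Omega$ which is the real part of a closed holomorphic $1$-form. Since $H^1(\C^n,\R)=0$, the Mayer-Vietoris sequence for $\C^n=\Omega\cup(\C^n\setminus E)$ shows that $H^1(\Omega,\R)\to H^1(\Omega\setminus E,\R)$ is injective. Hence $\alpha$ is exact, and a suitable primitive extends $f$.
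\end{proof}

\section{Hardy type inequalities on the cylinder}

Let $n>2$ and $k=(n-2)/2$. Throughout this section $u$ is a positive real-analytic superharmonic function on $\R^n$ with $|\nabla\log u|$ bounded. Let $S$ be the unit sphere, and write $\langle\cdot\rangle$ for the mean over $S$. On $\R\times S$ put
$$
g(s,\omega)=ks+\log u(e^s\omega),\qquad m(s)=\langle g(s,\cdot)\rangle,\qquad h=g-m.
$$
The inequality $\Delta u\le0$ becomes
\begin{equation}\label{eq:cyl}
g_{ss}+g_s^2+\Delta_Sg+|\nabla_Sg|^2\le k^2.
\end{equation}

\begin{proposition}\label{prop:L2}
Let $\tau=k/\sqrt{n-1}$. Then $|m'|\le k$ and $\langle h^2\rangle\le\tau^2+\tau$ for all $s$.
\end{proposition}

\begin{proof}
Averaging (\ref{eq:cyl}) gives
$$
m''+m'^2+\langle h_s^2+|\nabla_Sh|^2\rangle\le k^2.
$$
If $|m'|>k$ at some point, then $m'$ blows up in finite forward or backward time. So $|m'|\le k$. For $\phi\in C_0^\infty(\R)$, integration by parts gives $\int\phi^2(m''+m'^2)\ge-\int\phi'^2$. Together with the Poincar\'e inequality on $S$, this yields
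\begin{equation}\label{eq:Hardy}
\int_\R\phi^2\langle h_s^2+(n-1)h^2\rangle\le\int_\R(\phi'^2+k^2\phi^2).
\end{equation}
By Fatou's lemma we may take $\phi=e^{-b|s|}$, where
$$
\lambda=\sqrt{(n-1)/(2\tau+1)},\qquad b=\tau\lambda.
$$
Since $\lambda^2+2b\lambda=n-1$, we have for $s\neq0$
$$
\lambda\big|(\phi^2\langle h^2\rangle)'\big|\le\phi^2\langle2b\lambda h^2+2\lambda|hh_s|\rangle\le\phi^2\langle h_s^2+(n-1)h^2\rangle.
$$
The function $\phi^2\langle h^2\rangle$ is integrable by (\ref{eq:Hardy}). Integrating over both half-lines, we get
$$
\langle h(0,\cdot)^2\rangle\le\frac{b^2+k^2}{2b\lambda}=\tau^2+\tau.
$$
Other values of $s$ are reached by dilating $u$.
\end{proof}

For the $L^1$ estimate we use test functions depending on $g$, as in \cite[Proposition 1.4]{Chen}, and combine them with isoperimetry of level sets in the manner of Talenti \cite{Talenti}. Let $\Phi$ be the standard normal distribution function and $I=\Phi'\circ\Phi^{-1}$. The function $I$ is concave on $[0,1]$ and symmetric about $1/2$, and $I(t)\sim t\sqrt{2\log(1/t)}$ as $t\to0$. From now on $C$ denotes an absolute constant which may change from line to line.

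\begin{lemma}\label{lm:weight}
Let $Y$ be an integrable random variable with continuous distribution function $H$. There is a continuous function $P$ on $[0,1]$ such that
$$
\frac{t(1-t)}C\le P(t)\le4t(1-t),\qquad\int_0^1\frac PI=\sqrt{\frac2\pi},\qquad\E|Y-\E Y|\le\int_\R P(H).
$$
\end{lemma}

\begin{proof}
Let $b=H(\E Y)\in(0,1)$ and $P_0(t)=2\min\{t(1-b),(1-t)b\}$. Since
$$
\int_{-\infty}^{\E Y}H=\int_{\E Y}^\infty(1-H)=\tfrac12\E|Y-\E Y|,
$$
we have $\int_\R P_0(H)=\E|Y-\E Y|$. The substitution $t=\Phi(z)$ gives $\int_0^1P_0/I=2I(b)$ and $\int_0^1t(1-t)/I=1/\sqrt\pi$. Set
$$
P(t)=P_0(t)+\lambda(b)\,t(1-t),\qquad\lambda(b)=\sqrt2-2\sqrt\pi I(b)\in[0,\sqrt2].
$$
The ratio $P(t)/(t(1-t))$ lies between $2\min\{b,1-b\}+\lambda(b)$ and $2+\sqrt2$. The first of these is a positive continuous function of $b\in[0,1]$, so it is bounded below.
\end{proof}

\begin{proposition}\label{prop:L1}
For all $s$ one has $\langle|h|\rangle\le\sqrt{(n-2)/(2\pi)}+C$.
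\end{proposition}

\begin{proof}
We may take $s=0$. Put $\sigma=\sqrt{n-2}/2$. By Proposition \ref{prop:L2} we may assume $\sigma\ge2$. Let $y=2\sigma^{3/2}s$. Give $\R\times S$ the metric $dy^2+(n-2)d\omega^2$ and the probability measure $\mu$ under which $y$ is standard normal and $\omega$ is uniform and independent of $y$. If $\nabla'$ and $\Delta'$ refer to the rescaled sphere, (\ref{eq:cyl}) reads
\begin{equation}\label{eq:scaled}
\sigma(g_{yy}+g_y^2)+\Delta'g+|\nabla'g|^2\le\sigma^2.
\end{equation}
Both $g$ and $|\nabla g|=(g_y^2+|\nabla'g|^2)^{1/2}$ grow at most exponentially in $|y|$, so they have moments of all orders.

{\it Step 1: choice of a weight.} The function $g$ is real-analytic, and it is nonconstant since $g\to-\infty$ as $y\to-\infty$. So its distribution function $F$ is continuous. Let $Y=g+\xi$, where $\xi\ge0$ is an independent variable with law $\frac12\delta_0+\frac12e^{-t}dt$. The distribution function $H$ of $Y$ is continuous, and
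$$
F/2\le H\le F,\qquad\int_\R(F-H)=\E\xi=\tfrac12.
$$
Take $P$ from Lemma \ref{lm:weight} and put $w=(P/I)\circ H$, where $P/I=0$ at the endpoints. Then $w$ is continuous and $0\le w\le C$. Since $H(Y)$ is uniformly distributed,
\begin{equation}\label{eq:wY}
\E\,w(Y)=\sqrt{2/\pi}.
\end{equation}
We also have $I(t)\le C(t(1-t))^{3/4}$ and $H(1-H)\ge F(1-F)/2$. Since $F(g)$ is uniformly distributed, it follows that $\E\,w(g)^{-2}\le C$. H\"older's inequality then gives
\begin{equation}\label{eq:J}
\E\big[(1+|y|)|g_y|\big]\le CJ,\qquad\text{where }J^2:=\E\big[w(g)g_y^2\big].
\end{equation}

{\it Step 2: an energy estimate.} Let $\theta(t)=\int_0^\infty w(t+r)e^{-r}dr$. Then $0\le\theta\le C$, $\theta-\theta'=w$, and $\E\,w(g)+\E\,\theta(g)=2\E\,w(Y)$. Multiply (\ref{eq:scaled}) by $\theta(g)$ and integrate by parts against $\mu$. A cutoff in $y$ justifies this, by the growth bound above. We obtain
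$$
\E\big[w(g)|\nabla g|^2\big]+(\sigma-1)J^2+\sigma\E\big[\theta(g)\,y\,g_y\big]\le\sigma^2\E\,\theta(g).
$$
Using $|\nabla g|\le\sigma/2+|\nabla g|^2/(2\sigma)$, together with (\ref{eq:wY}), (\ref{eq:J}) and $\sigma\ge2$, we get
\begin{equation}\label{eq:energy}
\E\big[w(g)|\nabla g|\big]\le\sigma\sqrt{2/\pi}-J^2/4+CJ.
\end{equation}

{\it Step 3: isoperimetry.} The theorem of Bakry-Ledoux \cite{BL} says that if $\mu=e^{-\Psi}d{\rm vol}$ is a probability measure on a complete manifold with ${\rm Ric}+{\rm Hess}\,\Psi\ge1$, then every Borel set $A$ has $\mu$-perimeter at least $I(\mu(A))$. Our cylinder satisfies this hypothesis. By the co-area formula,
$$
\int_\R w\,I(F)\le\E\big[w(g)|\nabla g|\big].
$$
Where $0<H<1$, concavity gives $I(F)\ge I(H)(1-F)/(1-H)$, so that
$$
w\,I(F)\ge P(H)-P(H)\frac{F-H}{1-H}\ge P(H)-4(F-H).
$$
Elsewhere $P(H)=0$. Lemma \ref{lm:weight} and (\ref{eq:energy}) now imply
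$$
\E|Y-\E Y|\le\sigma\sqrt{2/\pi}+2-J^2/4+CJ.
$$

{\it Step 4: return to the sphere.} Let $g_0=g(0,\omega)$. Since $1-\Phi(|y|)\le C\Phi'(y)$, we have
$$
\E|g-g_0|\le\int_\R(1-\Phi(|y|))\langle|g_y|\rangle\,dy\le C\,\E|g_y|\le CJ.
$$
Consequently
$$
\E|g_0-\E g_0|\le\E|Y-\E Y|+2\E|Y-g_0|\le\sigma\sqrt{2/\pi}+3-J^2/4+CJ.
$$
The sum of the last two terms is bounded above by an absolute constant.
\end{proof}

\section{Mean oscillation of $\log|\psi|$}

\begin{proof}[Proof of Theorem \ref{th:BMO}/(1) and (2)]
Let $u=|\psi|$ and $u_\varepsilon(x)=\E\,u(x+\varepsilon\zeta)$, where $\zeta$ is a standard Gaussian vector. The spherical means of $u$ decrease with the radius. Hence the $u_\varepsilon$ are finite, real-analytic and superharmonic, and they increase to $u$ as $\varepsilon\downarrow0$. For the same reason, Chebyshev's integral inequality gives
$$
\varepsilon|\nabla u_\varepsilon(x)|\le\E\big[|\zeta|\,u(x+\varepsilon\zeta)\big]\le u_\varepsilon(x)\,\E|\zeta|.
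$$
By monotone convergence and Fatou's lemma, we may therefore assume that $u$ is as in Section 3. We may also assume that $B$ is the unit ball.

Write $f=\log u=h+(m(s)-ks)$. For $x$ uniform in $B$, the variable $s=\log|x|$ has variance $n^{-2}$. By Proposition \ref{prop:L2}, $m(s)-ks$ is $(n-2)$-Lipschitz, so its variance is at most $(1-2/n)^2<1$. Since $h$ has mean zero on each sphere, (2) follows from Proposition \ref{prop:L1}.

Likewise, since $\tau^2=\frac{n-3}4+\frac1{4(n-1)}$ and $\tau<\sqrt n/2$, we have
$$
\frac1{|B|}\int_B|f-f_B|^2\le\tau^2+\tau+\Big(1-\frac2n\Big)^2<\frac{n-3}4+\frac{\sqrt n}2+1=\frac{(\sqrt n+1)^2}4,
$$
which proves (1).
\end{proof}

In the rest of this section $x$ is uniform in the unit ball $B$, and $u_0=|x-e_1|^{2-n}$.

\begin{proof}[Proof of Corollary \ref{cor:log}]
The upper bound is Theorem \ref{th:BMO}/(2) for $\psi=-|x|^{2-n}$. For the lower bound, note that $\E|f-f_B|\ge\E[f\sgn x_1]$ for every $f\in L^1(B)$. The part of $\log u_0$ which is odd in $x_1$ equals
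$$
k\operatorname{artanh}\frac{2x_1}{1+|x|^2},
$$
and this is at least $kx_1$ when $x_1>0$. The variable $x_1$ has the law of $\zeta_1/|\zeta|$, where $\zeta$ is standard Gaussian in $\R^{n+2}$. Hence $\E|x_1|=\E|\zeta_1|/\E|\zeta|\ge\sqrt{2/(\pi(n+2))}$, and
\begin{equation}\label{eq:u0}
\E[\sgn x_1\cdot\log u_0]\ge\frac{n-2}{\sqrt{2\pi(n+2)}}.
\end{equation}
It remains to divide by $n-2$.
\end{proof}

Pairing with $x_1$ instead of $\sgn x_1$ shows that the quadratic mean oscillation of $\log u_0$ over $B$ is at least $k/\sqrt{n+2}=\sqrt n/2-o(1)$. This is the sharpness of (1) mentioned in the introduction.

\begin{proof}[Proof of Theorem \ref{th:BMO}/(3)]
We add to $u_0$ the potential of a sphere of codimension two. Write $x=(x_1,x')$ and $\rho=|x'|$, and regard $(x_1,\rho)$ as a point of the hyperbolic upper half-plane. Fix $a\ge1$. For $n>a^2$ put $\delta=a/\sqrt n$, $\rho_0=\sqrt{1-\delta^2}$ and $p=(\delta,\rho_0)$. The hyperbolic distance $\eta$ from $(x_1,\rho)$ to $p$ is given by
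$$
4\sinh^2\frac\eta2=\frac{(x_1-\delta)^2+(\rho-\rho_0)^2}{\rho\rho_0}.
$$
Up to a positive factor, the Newtonian potential of the uniform measure on $\{x_1=\delta,\ \rho=\rho_0\}$ is
$$
u_1=(2\rho)^{-k}\int_{-1}^1\frac{(1-t^2)^{k-1}}{(\cosh\eta-t)^k}\,dt=\rho^{-k}\int_\eta^\infty\frac{e^{-(k-1/2)t}\,dt}{\sqrt{2\cosh t-2\cosh\eta}}.
$$
Here we have equated two classical formulas for the Legendre function $Q_{k-1}(\cosh\eta)$ (see \cite[Chapter XV]{WW}, \cite[\S7.4]{Lebedev}). Thus $u_1=\rho^{-k}e^{-k\eta}q(\eta)$, where
$$
q(\eta)=\int_0^\infty\frac{e^{-ks}\,ds}{\sqrt{(1-e^{-s})(1-e^{-s-2\eta})}}.
$$
The function $q$ is decreasing. Substituting $s\mapsto s/k$ and using dominated convergence, we find
\begin{equation}\label{eq:q}
q(t/\sqrt n)/q(1/\sqrt n)\to t^{-1/2}\qquad(n\to\infty)
\end{equation}
locally uniformly in $t>0$.

Similarly $u_0=\rho^{-k}e^{-k\beta}$, where $\beta=\log\big(((x_1-1)^2+\rho^2)/\rho\big)$. This is a Busemann function, so it is $1$-Lipschitz for the hyperbolic distance. Put
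$$
R=e^{-k(\eta-\beta+\beta(p))}\,q(\eta)/q(1/\sqrt n).
$$
This is a constant multiple of $u_1/u_0$, so $u_0(1+R)$ is positive and superharmonic. If $x_1<0$, then $\eta\ge\operatorname{artanh}\delta\ge1/\sqrt n$. Hence
\begin{equation}\label{eq:R}
R\le1\quad\text{on }\{x_1<0\}.
\end{equation}

As $n\to\infty$, the variable $Z_n=\sqrt n\,x_1$ converges in law to a standard normal variable $Z$. Moreover $\E[n(1-\rho)]\le\E[n(1-\rho^2)]\le3$. Fix $L>1$, and consider the set where $L^{-1}\le|Z_n-a|\le L$ and $n(1-\rho)\le L$. On this set Taylor's formula gives, uniformly,
$$
\eta=|x_1-\delta|+O(n^{-3/2}),\qquad\beta-\beta(p)=\delta-x_1+O(n^{-3/2}).
$$
So $k(\eta-\beta+\beta(p))=2k(x_1-\delta)_+ +o(1)$ there. Since $L$ is arbitrary, (\ref{eq:q}) shows that $(Z_n,R)$ converges in law to $(Z,(a-Z)^{-1/2}1_{\{Z<a\}})$.

Let $\ell(t)=\log(1+t^{-1/2})$. Using Fatou's lemma on $\{x_1>0\}$ and (\ref{eq:R}) on $\{x_1<0\}$, we obtain
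\begin{multline*}
\liminf_{n\to\infty}\E[\sgn x_1\cdot\log(1+R)]\\
\ge\int_0^a[\ell(a-z)-\ell(a+z)]\,d\Phi(z)-\int_a^\infty\ell(a+z)\,d\Phi(z).
\end{multline*}
The first integral is at least $a^{-3/2}/C$ and the second is at most $e^{-a^2/2}$. So the right side is positive for a large fixed $a$. Adding (\ref{eq:u0}), whose right side is $\sqrt{n/(2\pi)}-o(1)$, completes the proof.
\end{proof}

\begin{problem}
Does $\Lambda_n-\sqrt{n/(2\pi)}$ converge, and if so, to what?
\end{problem}

\section{Perturbations of the fundamental solution}

\begin{proof}[Proof of Theorem \ref{th:never}]
For $a\ge0$ let $B_a$ be the ball of radius $1$ centered at $ae_1$. Let $\log r_a$ and $A(a)$ be the mean and the mean oscillation of $\log|x|$ over $B_a$. The function $A$ is continuous and tends to $0$ at infinity, so it attains its supremum $\|\log|x|\|_{\rm BMO}$. For small $a$ we have $\{|x|<r_a\}\subset B_a$, which gives $A(a)=2r_a^n/n$. Also $r_a>r_0$ for $a>0$, because $\log|x|$ increases strictly with $|x|$. So the maximum is attained at some $a>0$, which we now fix.

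Let $\chi=1_{\{|x|<r_a\}}-b$, with $b\in(0,1)$ chosen so that $\int_{B_a}\chi=0$. For every $f\in L^1(B_a)$,
$$
2\int_{B_a}\chi f\le\int_{B_a}|f-f_{B_a}|,
$$
with equality for $f=\log|x|^{2-n}$. Suppose that $\Lambda_n=(n-2)A(a)$. Take $f=\log(|x|^{2-n}+\varepsilon|x-y|^{2-n})$ and differentiate at $\varepsilon=0^+$. We get
$$
N(y):=\int_{B_a}\chi(x)|x|^{n-2}|x-y|^{2-n}dx\le0=N(0),\qquad y\in\R^n.
$$
As the potential of a bounded density, $N$ is $C^1$. So $\partial_1N(0)=0$, that is,
\begin{equation}\label{eq:first}
\int_{B_a}\chi\,x_1|x|^{-2}=0.
\end{equation}
Put $s=|x|$ and $t=x_1/|x|$. In these variables the volume element is a constant multiple of $s^{n-1}(1-t^2)^{(n-3)/2}ds\,dt$, and
$$
B_a=\{t>c(s)\},\qquad c(s)=\frac{s^2+a^2-1}{2as}.
$$

Suppose first that $a=1$, so that $c=s/2$. Let $e(c)$ be the mean of $t$ over $(c,1)$ for the weight $(1-t^2)^{(n-3)/2}$. This weight is log-concave, so the mean excess $e(c)-c$ is positive and nonincreasing. Thus the mean $e(c)/(2c)$ of $x_1|x|^{-2}$ over $B_1\cap\{|x|=s\}$ decreases strictly in $s$. Since $\chi$ has mean zero and changes sign once, from positive to negative, the integral in (\ref{eq:first}) is positive. This is a contradiction.

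Now let $a\ne1$. The density of $N$ is Lipschitz near $0$ and vanishes at $0$. Hence $N$ is $C^2$ near $0$ and $\Delta N(0)=0$. As $0$ is a maximum point, the whole Hessian of $N$ vanishes there. In particular,
\begin{equation}\label{eq:second}
\int_{B_a}\chi\,(nx_1^2-|x|^2)|x|^{-4}=0.
\end{equation}
For $|c|\le1$ we have
\begin{align*}
\int_c^1t(1-t^2)^{\frac{n-3}2}dt&=\frac{(1-c^2)^{\frac{n-1}2}}{n-1},\\
\int_c^1(nt^2-1)(1-t^2)^{\frac{n-3}2}dt&=c\,(1-c^2)^{\frac{n-1}2}.
\end{align*}
Let $d\nu=s^{n-2}(1-c(s)^2)^{(n-1)/2}ds$ on the interval $|1-a|<s<1+a$. Then (\ref{eq:first}) and (\ref{eq:second}) say that $\int\chi\,d\nu=0$ and $\int\chi\,c(s)s^{-1}d\nu=0$. Hence
$$
\int\chi(s)\left[\frac{c(s)}s-\frac{c(r_a)}{r_a}\right]d\nu(s)=0.
$$
But $c(s)/s=\frac1{2a}+\frac{a^2-1}{2as^2}$ is strictly monotone, so the integrand has a fixed strict sign for $s\ne r_a$. This is again a contradiction.
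\end{proof}

\section{Appendix}

We note that the constant $2\sqrt2$ in \cite[Theorem 1.1]{Chen} can be lowered to $2$, and no further. For $\alpha=2$ the constant $2$ already appears in \cite{Chen22}. Let $1<\alpha<\infty$, let $\alpha'$ be the dual exponent, and let $\omega$ be a measurable function on $\C^n$ which is positive a.e. For forms $u$ and $v$ set
$$
\|u\|_2^2={\sum}'_{I,J}\int|u_{I,J}|^2,\qquad\|v\|_*^2={\sum}'_{I,J}\left[\int|v_{I,J}|^{\alpha'}\omega^{-\alpha'/\alpha}\right]^{2/\alpha'}.
$$

\begin{proposition}
The inequality $[\int|\phi|^\alpha\omega]^{1/\alpha}\le\|\nabla\phi\|_2$ holds for all real $\phi\in C_0^\infty(\C^n)$ if and only if, for all $p$, all $q\ge1$ and every $\bar\partial$-closed $v\in L^2_{(p,q)}(\C^n)$ with $\|v\|_*<\infty$, the equation $\bar\partial u=v$ has a solution with $\|u\|_2\le2\|v\|_*$.
\end{proposition}

\begin{proof}
Assume the inequality. Applying it to $\sqrt{|\phi|^2+\varepsilon^2}-\varepsilon$ extends it to complex $\phi$. By H\"older's inequality, duality and Plancherel's theorem, $\int|\hat v|^2|\xi|^{-2}\le\|v\|_*^2$. Under the Fourier transform, $\bar\partial$ becomes exterior multiplication by a covector $\zeta$ of length $|\xi|/2$. Let $\iota_\zeta$ be the adjoint of this operation. Since $\zeta\wedge\hat v=0$, the form $u$ with $\hat u=|\zeta|^{-2}\iota_\zeta\hat v$ solves the equation, and $|\hat u|=2|\hat v|/|\xi|$.

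Conversely, every form $v=g\,d\bar z_1\wedge\dots\wedge d\bar z_n$ is $\bar\partial$-closed. For real $\phi$, integration by parts gives
$$
\Big|\int g\phi\Big|\le\tfrac12\|u\|_2\|\nabla\phi\|_2\le\|v\|_*\|\nabla\phi\|_2.
$$
Taking the supremum over $g\in L^2$ with $\|v\|_*\le1$ yields the inequality.
\end{proof}

\end{document}
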